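\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\db}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Bergman spaces on real-analytic and real-algebraic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wiegerinck conjectured that the Bergman space of a pseudoconvex domain in $\bC^n$ is either trivial or infinite-dimensional. Yuan has recently shown that this fails for general domains.

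We settle the problem for domains with smooth boundary. In every dimension $n\ge2$ the conjecture is false for real-analytic boundaries and true for real-algebraic ones. In $\bC^2$ it holds for all semialgebraic domains, with no smoothness assumption.
\end{abstract}
\maketitle

\section{Introduction}

\noindent The Bergman space $A^2(\Omega)$ of a domain $\Omega\subseteq\bC^n$ consists of its square-integrable holomorphic functions. Wiegerinck \cite{Wi} proved that for $n=1$ its dimension is $0$ or $\infty$, while every finite dimension occurs for suitable non-pseudoconvex domains in $\bC^2$. He conjectured that the dichotomy survives under pseudoconvexity. This was confirmed for several classes of domains, among them Hartogs domains over $\bC$ \cite{Ju} and balanced domains in $\bC^2$ \cite{PZ}; see also \cite{BZ}. In general it is false. Yuan \cite{Yu} constructed pseudoconvex domains with one-dimensional Bergman space for all $n\ge2$, and with any prescribed finite dimension for $n\ge3$.

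Yuan's theorem, as stated, asserts nothing about the boundary, and boundary regularity is a real constraint here. By a result of Gallagher, Harz and Herbort \cite{GHH}, a single strongly pseudoconvex boundary point makes $A^2(\Omega)$ infinite-dimensional. A smoothly bounded counterexample must therefore have a Levi form that degenerates everywhere. Bhat, Ganguly and Nandi \cite{BGN} have since found domains with real-analytic boundary whose $L^p$-Bergman spaces are finite-dimensional for $p>2$. Their domains are strongly pseudoconvex, so they cannot serve for $p=2$. Our first result gives such examples for $p=2$.

\begin{theorem}\label{intr:analytic}
\textup{\textbf{[Theorems \ref{thm:plane} and \ref{thm:higher}]}}
For every $n\ge2$ there is a pseudoconvex domain in $\bC^n$ with real-analytic boundary whose Bergman space is one-dimensional. If $n\ge4$, every positive finite dimension occurs for such domains.
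\end{theorem}

\noindent The domain in $\bC^2$ is given by one explicit inequality, and its Bergman space is spanned by $1/(1-y^2q(x))$ for a cubic polynomial $q$. The inequality involves an elliptic integral. Our second result shows that some transcendental ingredient is unavoidable.

\begin{theorem}\label{intr:algebraic}
\textup{\textbf{[Theorem \ref{thm:algebraic}]}}
Let $\Omega\subset\bC^n$ be a pseudoconvex domain with real-analytic boundary. Assume that a nonzero real polynomial vanishes on a nonempty open part of $\partial\Omega$. Then $A^2(\Omega)$ is either trivial or infinite-dimensional.
\end{theorem}

\noindent In particular, Wiegerinck's conjecture holds for the pseudoconvex components of $\{\rho<0\}$ whenever $\rho$ is a real polynomial with $d\rho\ne0$ on $\{\rho=0\}$. In two variables we can allow arbitrary singularities of the boundary.

\begin{theorem}\label{intr:semi}
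\textup{\textbf{[Theorem \ref{thm:semi}]}}
The Bergman space of a semialgebraic pseudoconvex domain in $\bC^2$ is either trivial or infinite-dimensional.
\end{theorem}

\noindent We do not know whether a dimension $2\le d<\infty$ can occur for a pseudoconvex domain in $\bC^2$, or for a smoothly bounded one in $\bC^3$. Our proof of Theorem \ref{intr:semi} is also specific to two variables, which leaves the following open.

\begin{conj}
Theorem \ref{intr:semi} holds in $\bC^n$ for every $n$.
\end{conj}

\noindent Our starting point is the method of Koltai, Kubasch and Sz\H{o}ke \cite{KKS}. They absorb the zeros and poles of a weight on a compact Riemann surface into a line bundle. The weighted Bergman space of the complement of a polar set then becomes the space of global sections of that bundle. We apply this to infinitely many weights at once. The Laurent coefficients of an $L^2$-form on a bundle of Reinhardt domains over an elliptic curve are sections of line bundles of degree zero, and we arrange that only one of these bundles is trivial. Tubes in non-torsion flat bundles go back to Grauert \cite{Gr}, and the existence of counterexamples is due to Yuan. What we add in Theorem \ref{intr:analytic} is a way to embed the \emph{closures} of such bundles properly in $\bC^n$.

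For Theorems \ref{intr:algebraic} and \ref{intr:semi} we again discard a polar set and pass to an algebraic model, this time a finite covering on which the Levi foliation becomes a fibration. We then run the peak point argument of \cite{GHH} on the base of the fibration. The construction of the model draws on ideas of Diederich and Forn\ae ss \cite{DF}, Freeman \cite{Fr77} and Webster \cite{We}. Lemma \ref{lem:straight} is analogous to Burns' theorem on Monge--Amp\`ere foliations with parabolic leaves \cite{Bu}.\vspace{3mm}

\noindent\textbf{Structure of the paper.} Section 2 computes the Bergman spaces of the Reinhardt bundles and proves Theorem \ref{intr:analytic}. Section 3 contains the facts about Levi foliations that we need. In section 4 we prove a criterion for infinite-dimensionality and deduce Theorems \ref{intr:algebraic} and \ref{intr:semi}.

\section{Bergman spaces on real-analytic domains}

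\noindent For a complex manifold $X$, we write $A^2(X)$ for the space of square-integrable holomorphic forms of top degree. For domains in $\bC^n$ this is the usual Bergman space. It does not change when a proper analytic subset is removed. A domain has \emph{real-analytic boundary} if near each boundary point it equals $\{\varrho<0\}$ for a real-analytic function $\varrho$ with $d\varrho\neq0$.

\subsection{Reinhardt bundles over an elliptic curve}
Throughout this section $E=\bC/(\bZ+i\bZ)$, with flat coordinate $z$. Put $x=\wp(z)$ and $v=\wp'(z)$, so that
$$v^2=q(x):=4x^3-g_2x,\qquad dz=dx/v.$$

\begin{setting}\label{set:bundle}
Let $\Sigma\subset E$ be finite, and let $G=(G_1,\dots,G_r)$ be a tuple of harmonic functions on $E^*=E\setminus\Sigma$ with the following properties.
\begin{enumerate}
\item On a punctured neighborhood of each point of $\Sigma$, every $e^{G_j}$ is the modulus of a holomorphic function.
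\item If $m\in\bZ^r$ and $\langle m,G\rangle=\log|f|$ for some $f\in\mathcal O(E^*)$, then $m=0$.
\end{enumerate}
Define
$$W=\Big\{(z,\omega)\in E^*\times(\bC^*)^r\ \Big|\ \sum_{j=1}^r\big(\log|\omega_j|-G_j(z)\big)^2<1\Big\}.$$
\end{setting}

\noindent The manifold $W$ is connected. Its defining function is a sum of squares of pluriharmonic functions, so it is plurisubharmonic and real-analytic. Its differential does not vanish on the boundary.

\begin{prop}\label{prop:bundle}
The space $A^2(W)$ is spanned by
$$\eta=dz\wedge\frac{d\omega_1}{\omega_1}\wedge\dots\wedge\frac{d\omega_r}{\omega_r}.$$
\end{prop}

\begin{proof}
The fibers of $W$ are connected Reinhardt domains. Hence a holomorphic top form on $W$ has an expansion $\sum_{m\in\bZ^r}f_m(z)\omega^m\eta$ with $f_m\in\mathcal O(E^*)$. The terms are orthogonal, and the square of the norm is a fixed multiple of
$$\sum_m\Big(\int_{\{t\in\bR^r:\,|t|<1\}}e^{2\langle m,t\rangle}dt\Big)\int_{E^*}|f_m|^2e^{2\langle m,G\rangle}\,i\,dz\wedge d\bar z .$$
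In particular $\eta$ is square-integrable.

Suppose that the sum is finite. By (1) and the removability of isolated $L^2$-singularities, $|f_m|e^{\langle m,G\rangle}$ is the modulus of a holomorphic function near every point of $E$, including the points of $\Sigma$. By the maximum principle it is constant. If this constant is not zero, then (2) gives $m=0$, and $f_0$ is constant.
\end{proof}

\begin{remark}
If the $G_j$ have logarithmic singularities, then $e^{2\langle m,G\rangle}i\,dz\wedge d\bar z$ is a $D$-volume form in the sense of \cite{KKS}, for a divisor $D$ of degree zero depending on $m$. The $m$-th coefficient space is then $H^0(E,L_D)$ by \cite[Theorem 1.3]{KKS}. We gave a direct argument because the next subsection uses a weight with an essential singularity.
\end{remark}

\subsection{The two-dimensional case}
The Weierstrass zeta function of the square lattice satisfies $\zeta(z+1)=\zeta(z)+\pi$ and $\zeta(z+i)=\zeta(z)-i\pi$. Thus $\Phi(z)=\exp\big(\sqrt2\,(\zeta(z)-\pi z)\big)$ satisfies
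\begin{equation}\label{eq:mult}
\Phi(z+1)=\Phi(z),\qquad\Phi(z+i)=e^{-2\pi i\sqrt2}\,\Phi(z).
\end{equation}
It follows that $G=\log|\Phi|$ is an odd harmonic function on $E\setminus\{0\}$. For $z\in E\setminus\{0\}$ and $y\in\bC$ put
$$t(z,y)=\log\Big|\frac{1+yv}{1-yv}\Big|-G(z)\in[-\infty,\infty].$$
Since $t(-z,y)=-t(z,y)$, the absolute value $|t|$ is a continuous function of $(x,y)\in\bC^2$ with values in $[0,\infty]$.

\begin{theorem}\label{thm:plane}
The set $\Omega=\{(x,y)\in\bC^2\mid|t|<1\}$ is a pseudoconvex domain with real-analytic boundary, and
$$A^2(\Omega)=\bC\cdot\frac1{1-y^2q(x)}.$$
\end{theorem}

\begin{proof}
If $q(x)=0$, then $v=0$ and $z=-z$ in $E$, so $t=0$. If $y^2q(x)=1$, then $|t|=\infty$. Hence near any point of $\{|t|=1\}$ we may choose a branch of $z$, and $t$ becomes a pluriharmonic function of $(x,y)$ with
$$\frac{\partial t}{\partial y}=\frac{v}{1-y^2q(x)}\ne0.$$
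So $\partial\Omega$ is real-analytic and Levi-flat, and $\Omega$ is pseudoconvex.

Let $\Sigma$ be the group of $2$-torsion points of $E$. Then $G$ satisfies the conditions of Setting \ref{set:bundle} with $r=1$. Indeed, (1) is clear. If $mG=\log|f|$, then $f$ is a constant multiple of $\Phi^m$, and \eqref{eq:mult} forces $m=0$.

The map
$$W\setminus\{\omega=-1\}\to\Omega\setminus\{q(x)=0\},\qquad(z,\omega)\mapsto(x,y)=\Big(\wp(z),\frac{\omega-1}{(\omega+1)v}\Big)$$
is an unramified double covering with deck transformation $(z,\omega)\mapsto(-z,1/\omega)$. In particular $\Omega$ is connected, and $A^2(\Omega)$ is identified with the invariant part of $A^2(W)$. The form $\eta$ is invariant. As $\omega=(1+yv)/(1-yv)$, we have
$$\eta=dz\wedge\frac{d\omega}\omega=\frac{2\,dx\wedge dy}{1-y^2q(x)}.$$
Proposition \ref{prop:bundle} completes the proof.
\end{proof}

\subsection{The higher-dimensional case}
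Fix $r\ge2$ and points $a_1,\dots,a_r\in E$ that are linearly independent over $\bZ$. Let $G_j$ be harmonic on $E\setminus\{0,a_j\}$, with singularities $\log|z-a_j|$ at $a_j$ and $-\log|z|$ at $0$. Let $\Sigma$ consist of the $2$-torsion points and the points $\pm a_j$.

Condition (1) of Setting \ref{set:bundle} is clear. If $\langle m,G\rangle=\log|f|$, then $f$ is meromorphic on $E$ with divisor $\sum m_j([a_j]-[0])$. Abel's theorem gives $\sum m_ja_j=0$, so (2) holds too.

Write $\overline W$ for the closure of $W$ in $E^*\times\bC^r$. It has compact fibers contained in $(\bC^*)^r$. For a suitable constant $C_0$ we have
\begin{equation}\label{eq:size}
|\omega|\le R(z):=C_0/\operatorname{dist}(z,\Sigma)\qquad\text{on }\overline W.
\end{equation}
Note that $R(-z)=R(z)$ and $\inf R>0$.

\begin{lemma}\label{lem:shift}
There is a holomorphic map $c:E^*\to\bC^r$ such that $|c(z)|$, $|c(z)+c(-z)|$ and $|c(z)-c(-z)|$ are all at least $3R(z)$.
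\end{lemma}

\begin{proof}
Let $p$ be a polynomial whose set of roots is $\wp(\Sigma\setminus\{0\})$, and put $N=\deg p+1$. Consider
$$c=\frac M{p(x)}\big(1+v,\ x^N(2+v),\ 0,\dots,0\big),\qquad M>0.$$
The vector in parentheses never vanishes, because $x=0$ implies $v=0$. Moreover,
$$c(z)+c(-z)=\frac{2M}{p(x)}(1,2x^N,0,\dots,0),\qquad c(z)-c(-z)=\frac{2Mv}{p(x)}(1,x^N,0,\dots,0).$$
None of the three maps has a zero on $E^*$, and each has a pole at every point of $\Sigma$. For the last map, observe that at a point of order two $v$ has a simple zero while $p(x)$ has a zero of order at least two. As $E$ is compact, the estimates hold for large $M$.
\end{proof}

\begin{theorem}\label{thm:higher}
Let $n=3$ and $d=1$, or let $n\ge4$ and $d\ge1$. Then there is a pseudoconvex domain $\Omega\subset\bC^n$ with real-analytic boundary and $\dim A^2(\Omega)=d$.
\end{theorem}

\begin{proof}
First let $n\ge4$, and take $r=n-2$. Choose a polynomial $Q$ of degree $2d+1$ with simple roots. The curve $C=\{(s,u)\mid u^2=Q(s),\ u\ne0\}$ is the complement of a finite set in a compact Riemann surface of genus $d$. Define
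$$\Psi:C\times E^*\times\bC^r\to\bC^n,\qquad\Psi(s,u,z,\omega)=\Big(s,\ \wp(z),\ \frac{\omega+c(z)}u\Big).$$
This is a local biholomorphism. We claim that it is injective and proper on $C\times\overline W$.

Suppose that $(s,u,z,\omega)$ and $(s',u',z',\omega')$ have the same image. Then $s'=s$, $u'=\epsilon u$ and $z'=\epsilon'z$ with signs $\epsilon,\epsilon'$, and
$$\omega'+c(\epsilon'z)=\epsilon\big(\omega+c(z)\big).$$
By \eqref{eq:size} we get $|c(\epsilon'z)-\epsilon c(z)|\le2R(z)$. Lemma \ref{lem:shift} forces $\epsilon=\epsilon'=1$, and then $\omega'=\omega$.

Next, $|\omega+c(z)|\ge2R(z)$ on $\overline W$. So on the preimage of a bounded set, both $s$ and $R(z)/|u|$ are bounded. Hence $u$ is bounded above and away from zero, and $z$ stays in a compact subset of $E^*$. This proves the claim.

By the claim, $\Omega=\Psi(C\times W)$ is a domain biholomorphic to $C\times W$. Near each of its boundary points it is the image under $\Psi$ of a one-sided neighborhood of a single point of $C\times\partial W$. Thus $\Omega$ is pseudoconvex with real-analytic boundary. By Fubini's theorem and Proposition \ref{prop:bundle}, the elements of $A^2(C\times W)$ are the forms $\alpha\wedge\eta$ with $\alpha\in A^2(C)$. Finally, $\dim A^2(C)=d$.

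For $n=3$, take $r=2$ and apply the same argument to the map $(z,\omega)\mapsto(\wp(z),\omega+c(z))$ on $\overline W$.
\end{proof}

\section{Levi foliations of real-algebraic hypersurfaces}

\noindent A holomorphic germ is called \emph{algebraic} if its components are algebraic over the field of rational functions. We write $T^cM$ for the complex tangent bundle of a real hypersurface $M$, and $J$ for multiplication by $i$. We regard every smooth curve in $\bC$ as strongly pseudoconvex from both sides.

We use repeatedly the following identity principle. If a real-analytic map from a connected manifold sends a nonempty open set into a closed real-analytic subset of the target, then it sends the whole manifold into that subset.

\subsection{The leaves}

\begin{setting}\label{set:levi}
Let $\Omega\subset\bC^n$ be a pseudoconvex domain with real-analytic boundary. Assume that some nonzero real polynomial $\rho(z,\bar z)$ vanishes on a nonempty open part $M$ of $\partial\Omega$. Choosing $\rho$ of least degree and shrinking $M$, we may assume that $d\rho\ne0$ on $M$ and that the Levi form has constant rank $r$ there. Put $k=n-1-r$.

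The kernels of the Levi form are tangent to a real-analytic foliation of $M$ by complex manifolds of dimension $k$, see \cite{Fr74}. Choose affine coordinates $z=(u,w)\in\bC^k\times\bC^{r+1}$ centered at a point of $M$, such that the leaf through $0$ is tangent to $\{w=0\}$. After shrinking $M$ again,
$$S=\{s\in\bC^{r+1}\mid(0,s)\in M\}$$
is a connected strongly pseudoconvex hypersurface, and the leaves are graphs
$$F_s=\{w=g(u,s)\},\qquad s\in S,\qquad g(0,s)=s.$$
Here $g$ is real-analytic, and holomorphic in $u$.
\end{setting}

\begin{lemma}\label{lem:leaves}
The Zariski closure $\widehat F_s$ of $F_s$ is irreducible of dimension $k$, and it coincides with $F_s$ near $(0,s)$.
\end{lemma}

\begin{proof}
Irreducibility is clear. The function $\rho(z,\bar z')$ on $F_s\times F_s$ is holomorphic in $z$, antiholomorphic in $z'$, and zero on the diagonal. So it vanishes identically, and therefore it vanishes on $\widehat F_s\times\widehat F_s$. In particular $\widehat F_s\subset M$ near $(0,s)$.

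The Levi form vanishes on the tangent spaces of a complex manifold contained in $M$. Since it is semidefinite, these spaces lie in its kernel. Thus every local branch of $\widehat F_s$ at $(0,s)$ lies in a leaf, and this leaf must be $F_s$.
\end{proof}

\subsection{First integrals}
The next lemma uses pseudoconvexity along the whole of $\widehat F_s$, and not just near $M$.

\begin{lemma}\label{lem:straight}
In Setting \ref{set:levi} there is a germ of a holomorphic submersion $t:(\bC^n,0)\to(\bC^{r+1},0)$ with $M=t^{-1}(S)$ near $0$.
\end{lemma}

\begin{proof}
It suffices to show that $g(u,\cdot)$ is a CR map on $S$. In that case $g$, being real-analytic, extends to a holomorphic map $g(u,\tau)$ near $0\in\bC^k\times\bC^{r+1}$ with $g(0,\tau)=\tau$. We then take for $t$ the second component of the inverse of $(u,\tau)\mapsto(u,g(u,\tau))$. There is nothing to show if $k=0$ or $r=0$, so let $k,r\ge1$.\smallskip

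\emph{Step 1. Continuing the family.} The polynomials of degree at most $m$ vanishing on $F_s$ are the solutions of a linear system whose coefficients are real-analytic in $s$. So they form a real-analytic vector bundle over a dense open subset of $S$. By Baire's theorem, the points $s_0$ that lie in these open sets for all $m$ are dense. It is enough to verify the CR equations at such a point $s_0$.

By Lemma \ref{lem:leaves} and the choice of $s_0$, there is a $\bC^{r+1}$-valued map $P(z,s)$ with the following properties. It is polynomial in $z$ and real-analytic in $s$ near $s_0$, it vanishes for $z\in F_s$, and $\partial_wP$ is invertible at $z_0=(0,s_0)$, $s=s_0$. The set
$$F^*=\{z\in\widehat F_{s_0}\mid\det\partial_wP(z,s_0)\ne0\}$$
is a connected smooth quasi-projective variety containing $z_0$.

At each $z=(u,w)\in F^*$ the implicit function theorem solves $P=0$ for $w$. This gives a germ $g_z$ at $(u,s_0)$, and the germs $g_z$ are analytic continuations of $g$. By the identity principle, each germ $\Gamma_z(u,s)=(u,g_z(u,s))$ takes values in $\partial\Omega$. The derivative of $g_z$ in $s$ is the real-linear map
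$$A(z)=-(\partial_wP)^{-1}\partial_sP\big|_{(z,s_0)}:T_{s_0}S\to\bC^{r+1},$$
which depends holomorphically on $z\in F^*$. At $z_0$ it is the inclusion.

Extend $A(z)$ complex-linearly to $T_{s_0}S\otimes\bC$. This extension is onto on a connected open set $F^{**}\ni z_0$, the complement of a proper analytic subset of $F^*$. Its kernel $L(z)$ has dimension $r$ and varies holomorphically with $z\in F^{**}$. Moreover $L_0:=L(z_0)=T^{0,1}_{s_0}S$. We must prove that $L(z)=L_0$.\smallskip

\emph{Step 2. The contact form.} For a local real-analytic defining function $\varrho$ of $\Omega$, let $\theta$ be the restriction of $i(\db-\partial)\varrho$ to $\partial\Omega$. It is well defined up to a positive factor, its kernel is $T^c\partial\Omega$, and $d\theta(X,JX)\ge0$ for $X\in T^c\partial\Omega$. Let $\theta_S$ be the restriction of $\theta$ to $S$, for a fixed choice of $\varrho$ near $z_0$.

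If a vector field $X$ on $M$ is tangent to the leaves, then $\theta(X)=0$ and $\iota_Xd\theta$ vanishes on $\ker\theta$. So the flow of $X$ preserves $\ker\theta$. It follows that $\Gamma_{z_0}^*\theta\wedge\theta_S=0$. By analytic continuation,
$$\Gamma_z^*\theta=\lambda\,\theta_S$$
for every $z\in F^*$, with a real function $\lambda$.

If $\lambda$ vanished at $z\in F^{**}$, then the complex hyperplane $T^c_z\partial\Omega$ would contain $T_zF^*$ and all vectors $(0,A(z)\xi)$. But these span $\bC^n$ over $\bC$. Since $F^{**}$ is connected and $\lambda>0$ at $z_0$, we have $\lambda>0$ on $F^{**}$.\smallskip

\emph{Step 3. Liouville's theorem.} Let $z\in F^{**}$ and $\xi+i\xi'\in L(z)$, with $\xi,\xi'\in T_{s_0}S$. Then $A(z)\xi'=JA(z)\xi$. Thus $X=(0,A(z)\xi)$ and $JX$ are both tangent to $\partial\Omega$, so they lie in $\ker\theta$. By Step 2 we get $\xi,\xi'\in T^c_{s_0}S$ and
$$0\le d\theta(X,JX)=\lambda\,d\theta_S(\xi,\xi').$$
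Hence $L(z)$ is contained in $T^c_{s_0}S\otimes\bC=L_0\oplus\overline{L_0}$, and the Hermitian form $b(\xi+i\xi')=d\theta_S(\xi,\xi')$ is nonnegative on it.

As $S$ is strongly pseudoconvex, $b$ is positive definite on $L_0$ and negative definite on $\overline{L_0}$. The two summands are $b$-orthogonal. Therefore $L(z)$ is the graph of a linear map $K(z):L_0\to\overline{L_0}$ of norm at most one. Now $K$ is a bounded holomorphic map on $F^{**}$. It extends to a desingularization of the projective closure of $\widehat F_{s_0}$, so it is constant. Since $K(z_0)=0$, we conclude that $L(z)=L_0$.
\end{proof}

\noindent The following is a standard use of Segre varieties \cite{We}.

\begin{lemma}\label{lem:segre}
Let $M$ be the germ at $0$ of the zero set of a real polynomial $\rho$ with $d\rho(0)\ne0$. Suppose that $M=t^{-1}(S)$, where $t$ is a holomorphic submersion to $\bC^{r+1}$ and $S$ is strongly pseudoconvex. Then $t$ can be chosen algebraic, with $S$ real-algebraic.
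\end{lemma}

\begin{proof}
Choose linear coordinates $z=(u,w)$ with $\{u=0\}$ transversal to the fibers of $t$, and normalize $t$ by $t(0,w)=w$. Then $S$ is defined by $\rho_S(\tau,\bar\tau)=\rho((0,\tau),(0,\bar\tau))$. The defining functions $\rho$ and $\rho_S\circ t$ of $M$ differ by a real-analytic unit. After polarization, the equations $\rho(z,(0,\nu))=0$ and $\rho_S(t(z),\nu)=0$ are therefore equivalent near $0$.

We may solve the first one in the form $\nu_{r+1}=\phi(z,\nu')$, where $\nu'=(\nu_1,\dots,\nu_r)$ and $\phi$ is algebraic. The algebraic map $\sigma(z)=(\phi,\partial_{\nu'}\phi)(z,0)$ then satisfies $\sigma(z)=\sigma(0,t(z))$. The map $\sigma_0=\sigma(0,\cdot)$ is locally invertible, since $S$ is Levi-nondegenerate. So $t=\sigma_0^{-1}\circ\sigma$ is algebraic.
\end{proof}

\section{Bergman spaces on real-algebraic domains}

\subsection{Peak points on a quotient}
We use H\"ormander's estimate in the following form \cite{De,Bl}. Let $D\subseteq\bC^n$ be pseudoconvex and let $\varphi$ be smooth and plurisubharmonic on $D$. Let $\alpha$ be a smooth $\db$-closed $(0,1)$-form with $i\bar\alpha\wedge\alpha\le h\,i\partial\db\varphi$ for a continuous function $h\ge0$. Then $\db\beta=\alpha$ has a solution with $\int|\beta|^2e^{-\varphi}\le\int he^{-\varphi}$, provided that the right side is finite.

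\begin{prop}\label{prop:peak}
Let $\Omega\subseteq\bC^n$ be a pseudoconvex domain and $Z$ an algebraic hypersurface, possibly empty. Suppose we are given
\begin{itemize}
\item a finite unramified covering $e:\widetilde\Omega\to\Omega\setminus Z$;
\item a holomorphic map $\pi:\widetilde\Omega\to T$ to a complex manifold, and a chart $U\subseteq T$ identified with a ball centered at $0$;
\item an open and relatively closed subset $V$ of $\pi^{-1}(U)$, with $0\in\overline{\pi(V)}\setminus\pi(V)$;
\item a function $\ell\in\mathcal O(U)$ with $\ell(0)=0$ and $\Re\ell(\tau)\le-a|\tau|^2$ on $\pi(V)$, for some $a>0$.
\end{itemize}
Then $A^2(\Omega)$ is either trivial or infinite-dimensional.
\end{prop}

\begin{proof}
After rescaling, $U$ is the unit ball and $a=2$. On $V$ put $\psi=(\Re\ell+|\tau|^2)\circ\pi$, so that $\Re\ell\circ\pi\le\psi\le-|\pi|^2$.

Choose a smooth convex nondecreasing function $\mu$ that is constant on $(-\infty,-1/4]$ and equals the identity on $[-1/8,\infty)$. Choose a smooth function $\kappa:\bR\to[0,1]$ that equals $0$ on $(-\infty,-1/8]$ and $1$ on $[-1/16,\infty)$. For $N\ge0$ define on $V$
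$$\tilde\varphi=\mu(\psi),\qquad\tilde h_N=\kappa(\psi)\,e^{N\ell\circ\pi},$$
and extend these functions to $\widetilde\Omega$ by the constants $\mu(-1/4)$ and $0$. The set $V\cap\{|\pi|\le1/2\}$ is closed in $\widetilde\Omega$, so the extensions are smooth. They are bounded, and $\tilde\varphi$ is plurisubharmonic.

The form $\db\tilde h_N$ is supported where $-1/8\le\psi\le-1/16$. There $i\partial\db\tilde\varphi=\pi^*(i\partial\db|\tau|^2)$ and $|e^{N\ell\circ\pi}|^2\le e^{-N/8}$. Let $\varphi$ and $h_N$ be the functions on $\Omega\setminus Z$ obtained by summing $\tilde\varphi$ and $\tilde h_N$ over the fibers of $e$. The Cauchy--Schwarz inequality gives
$$i\,\overline{\db h_N}\wedge\db h_N\le Ce^{-N/8}\,i\partial\db\varphi,$$
with $C$ independent of $N$.

Let $0\ne f\in A^2(\Omega)$. Since $\Omega\setminus Z$ is pseudoconvex and $\varphi$ is bounded, we can solve $\db\beta_N=f\db h_N$ with $\|\beta_N\|\le Ce^{-N/16}$. Then
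$$f_N=fh_N-\beta_N\in A^2(\Omega\setminus Z)=A^2(\Omega).$$

Assume that $A^2(\Omega)$ is finite-dimensional, and fix a closed ball $B\subset\Omega\setminus Z$. The $L^2$-norms over $B$ and over $\Omega$ are then equivalent on $A^2(\Omega)$. The set $e^{-1}(B)\cap V\cap\{|\pi|\le1/2\}$ is compact and $\pi$ does not vanish on it. Hence $|h_N|\le Ce^{-\varepsilon N}$ on $B$ for some $0<\varepsilon\le1/16$. It follows that $\|f_N\|\le Ce^{-\varepsilon N}$, and so $\|fh_N\|\le Ce^{-\varepsilon N}$. Therefore $\sum_Ne^{\varepsilon N}|fh_N|^2$ is integrable, and
\begin{equation}\label{eq:decay}
h_N(z)=O(e^{-\varepsilon N/2})\qquad\text{for almost every }z.
\end{equation}

On the other hand, for $z\in\Omega\setminus Z$ we have the identity of power series
$$\sum_{N\ge0}h_N(z)X^N=\sum_{y\in e^{-1}(z)\cap V}\frac{\kappa(\psi(y))}{1-e^{\ell(\pi(y))}X}.$$
The numerators are nonnegative, so no poles cancel. Since $0\in\overline{\pi(V)}$, there is a nonempty open set of points $z$ that have a preimage $y\in V$ with $\kappa(\psi(y))=1$ and $\Re\ell(\pi(y))>-\varepsilon/2$. For these $z$ the radius of convergence is less than $e^{\varepsilon/2}$. This contradicts \eqref{eq:decay}.
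\end{proof}

\subsection{The smooth case}
Call a closed set $B\subset\bC^2$ \emph{thin} if it is covered by an algebraic curve together with countably many real-analytic arcs and points. Case (b) below will be used in the next subsection.

\begin{prop}\label{prop:integral}
Let $\Omega\subset\bC^n$ be a pseudoconvex domain. Suppose that near some $p\in\partial\Omega$ we have $\partial\Omega=t^{-1}(S)$, where $t$ is an algebraic submersion to $\bC^{r+1}$ and $S$ is strongly pseudoconvex. Suppose also that near $p$ the domain $\Omega$ contains the preimage of the pseudoconvex side of $S$. Assume that either
\begin{itemize}
\item[(a)] $\partial\Omega$ is a real-analytic subset of $\bC^n$, or
\item[(b)] $n=2$, $r=0$, and $\partial\Omega\setminus B$ is a real-analytic subset of $\bC^2\setminus B$ for a thin set $B$.
\end{itemize}
Then $A^2(\Omega)$ is either trivial or infinite-dimensional.
\end{prop}

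\begin{proof}
The Zariski closure of the graph of $t$ is an irreducible $n$-dimensional variety, and its projection $e$ to $\bC^n$ is generically finite. Apply Stein factorization to its projection to $\bC^{r+1}$, and pass to Zariski open subsets. We obtain an algebraic hypersurface $Z\subset\bC^n$ such that $Y=e^{-1}(\bC^n\setminus Z)$ is a finite unramified covering of $\bC^n\setminus Z$, together with a factorization
$$Y\xrightarrow{\ \pi\ }T\xrightarrow{\ j\ }\bC^{r+1}$$
of the second projection. Here $T$ is smooth, $j$ is \'etale, and $\pi$ is a submersion with connected fibers. In case (b) we take $Z$ large enough to contain the algebraic curve in the definition of $B$.

Moving $p$ slightly along $\partial\Omega$, we may assume that $p\notin Z$. The graph of $t$ is then a local section of $e$ near $p$. Use $j$ as a chart on a small ball $U$ around $\pi(p,t(p))$, and regard $S$ as a hypersurface in $U$ through the center $0$. Put $\widetilde\Omega=e^{-1}(\Omega\setminus Z)$. We claim that
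\begin{equation}\label{eq:omit}
\pi(\widetilde\Omega)\cap S=\emptyset.
\end{equation}

For $\tau\in S$, a nonempty open part of the connected manifold $\pi^{-1}(\tau)$ is mapped by $e$ into $\partial\Omega$. In case (a) the identity principle shows that the whole fiber is mapped into $\partial\Omega$, which gives \eqref{eq:omit}.

In case (b), $e^{-1}(B)$ is covered by countably many arcs and points. On each arc, $\pi$ is constant or has countable fibers. So for all but countably many $\tau\in S$, the Riemann surface $\pi^{-1}(\tau)$ meets $e^{-1}(B)$ in a countable closed set. The complement of that set is connected, and the identity principle gives $\tau\notin\pi(\widetilde\Omega)$. Since $\pi(\widetilde\Omega)$ is open, \eqref{eq:omit} follows.

Let $U^-$ be the pseudoconvex side of $S$ from the hypothesis, and put $V=\widetilde\Omega\cap\pi^{-1}(U^-)$. By \eqref{eq:omit}, $V$ is open and closed in $\widetilde\Omega\cap\pi^{-1}(U)$. We also have $0\in\overline{\pi(V)}\setminus\pi(V)$. Let $\ell$ be the Levi polynomial at $0$ of a strictly plurisubharmonic defining function of $U^-$. After shrinking $U$, we have $\Re\ell\le-a|\tau|^2$ on $U^-$ for some $a>0$. Now apply Proposition \ref{prop:peak}.
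\end{proof}

\begin{theorem}\label{thm:algebraic}
Let $\Omega\subset\bC^n$ be a pseudoconvex domain with real-analytic boundary. If a nonzero real polynomial vanishes on a nonempty open part of $\partial\Omega$, then $A^2(\Omega)$ is either trivial or infinite-dimensional.
\end{theorem}

\begin{proof}
We are in Setting \ref{set:levi}. Lemmas \ref{lem:straight} and \ref{lem:segre} provide an algebraic submersion $t$ with $M=t^{-1}(S)$. As $\Omega$ is pseudoconvex, it lies over the pseudoconvex side of $S$. So Proposition \ref{prop:integral}(a) applies.
\end{proof}

\subsection{The semialgebraic case}
In two variables Proposition \ref{prop:peak} also controls the corners of the boundary.

\begin{theorem}\label{thm:semi}
If $\Omega\subseteq\bC^2$ is a semialgebraic pseudoconvex domain, then $A^2(\Omega)$ is either trivial or infinite-dimensional.
\end{theorem}

\begin{proof}
Suppose that $0<\dim A^2(\Omega)<\infty$. Stratify $\partial\Omega$ into finitely many connected semialgebraic real-analytic manifolds \cite[Chapter 9]{BCR}.

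If $\dim\partial\Omega\le2$, then $\Omega=\bC^2\setminus\partial\Omega$. The boundary has locally finite two-dimensional Hausdorff measure, and hence zero $W^{1,2}$-capacity \cite[\S4.7]{EG}. A cutoff argument shows that every element of $A^2(\Omega)$ is entire, and therefore zero. So there are three-dimensional strata $M_1,\dots,M_l$, and they are open in $\partial\Omega$.

Each $M_i$ is Levi-flat. Otherwise $\Omega$ would have a strongly pseudoconvex boundary point, and Proposition \ref{prop:peak} would apply with $\widetilde\Omega=\Omega$ and $\pi$ the inclusion. A real-analytic Levi-flat hypersurface locally has the form $\{\Im\sigma=0\}$ with $\sigma$ holomorphic and $d\sigma\ne0$. By Lemma \ref{lem:segre}, followed by an algebraic straightening of the curve $S$, there is such a function $\sigma_i$ at some point of $M_i$ that is algebraic.

Let $B$ be the closed set of points at which the germ of $\partial\Omega$ is not a real-analytic set. We show that $B$ is thin. Proposition \ref{prop:integral}(b), applied to $\sigma_1$, then gives a contradiction.\smallskip

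\emph{Step 1. The faces.} Let $Z$ be an algebraic curve outside which all branches of all $\sigma_i$ are holomorphic and have nonzero differential. Let $P_i(z,X)$ be the minimal polynomial of $\sigma_i$. We also require that $Z$ contain the zeros of its leading coefficient. The resultant in $X$ of $P_i(z,X)$ and $\overline{P_i(z,\bar X)}$ vanishes on an open part of $M_i$, and hence on all of $M_i$. So near a point outside $Z$, the set $M_i$ is covered by the finitely many sets $\{\sigma=\overline{\sigma'}\}$, where $\sigma$ and $\sigma'$ are branches of $\sigma_i$.

Each of these sets lies locally in a smooth real-analytic hypersurface, because $d\sigma\ne0$. Discard the hypersurfaces that contain no open part of any $M_i$. We conclude that near each point outside $Z$, the union of the $M_i$ is covered by finitely many connected real-analytic Levi-flat hypersurfaces $N_1,\dots,N_m$.\smallskip

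\emph{Step 2. The edges.} The set $B$ is contained in the strata of dimension at most two. A two-dimensional stratum that is a complex curve is contained in an algebraic curve. It remains to consider a two-dimensional stratum $\Lambda$ that is not complex. It is totally real and disjoint from $Z$ outside a proper real-analytic subset, and such subsets are countable unions of arcs and points.

Suppose that two of the hypersurfaces, $\{\Im\tau_1=0\}$ and $\{\Im\tau_2=0\}$, contain an open part of $\Lambda$ and are tangent along it. Then $d\tau_1\wedge d\tau_2=0$ on a totally real surface, and so identically. Thus $\tau_2$ is a function of $\tau_1$ with real Taylor coefficients, and the hypersurfaces coincide. Hence, after discarding countably many arcs and points, every point $p\in\Lambda$ has the following property: $\Lambda$ is totally real at $p$, and the distinct $N_a$ through $p$ contain $\Lambda$ and are pairwise transversal.

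Near such a point $p$, the surface $\Lambda$ cuts each $N_a$ into two halves, and $\partial\Omega$ is the union of $\Lambda$ and some of these halves. So $\Omega$ is locally a disjoint union of sectors $V$ with edge $\Lambda$. Each sector has an opening angle in $(0,2\pi]$, measured in the normal plane of $\Lambda$ at $p$.\smallskip

\emph{Step 3. The angles.} In holomorphic coordinates $\tau_1,\tau_2$ centered at $p$, put
$$\Delta=\{\Im\tau_1\ge0,\ \Im\tau_2\ge0\},\qquad\ell=i(\tau_1+\tau_2)-\tau_1^2-\tau_2^2.$$
Then $\Re\ell\le-|\tau|^2$ on $\Delta$ near $p$.

If $V$ has angle less than $\pi$, then its two faces are transversal and Levi-flat. So $V$ is the interior of $\Delta$ in suitable coordinates. Proposition \ref{prop:peak} applies with $\widetilde\Omega=\Omega$ and this $V$, contrary to our assumption.

If $V$ has angle greater than $\pi$, then $V$ contains the complement of $\Delta$ in suitable coordinates. For small $\varepsilon>0$, small discs in the curves $\{\ell=\varepsilon\}$ then lie in $\Omega$. As $\varepsilon\to0$, their boundaries stay in a compact subset of $\Omega$, while their centers tend to $p\notin\Omega$. This contradicts pseudoconvexity.

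So every sector has angle $\pi$. By transversality, its two faces are the two halves of a single $N_a$. Hence $\partial\Omega$ is real-analytic at $p$, that is, $p\notin B$. This shows that $B$ is thin and finishes the proof.
\end{proof}

\end{document}
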